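\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathbf a}
\newcommand{\fb}{\mathbf b}
\newcommand{\fp}{\mathbf p}
\newcommand{\claim}[2]{\medskip\noindent\textit{Claim #1. #2}\smallskip}

\begin{document}

\title{Homogeneity in free products of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every group $G$ and every free group $F$ of finite rank, $G*F$ is homogeneous over $G$: two tuples with the same $\exists\forall$-type over $G$ differ by an automorphism fixing $G$ pointwise. The case $G=1$ is the homogeneity of free groups.

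We also work without parameters. When the factors of a free product can be recognized by formulas, we reduce its homogeneity to a statement about tuples lying in the factors. It follows that a free product of finitely many finite groups and finitely generated abelian or free nilpotent groups is homogeneous, and so is $\mathrm{SL}_n(\Z)*F$ for $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a structure and $P\subseteq M$. The \emph{type} $tp(\bar a|P)$ of a finite tuple $\bar a$ consists of the formulas with parameters in $P$ which are true of $\bar a$. Keeping only the $\exists\forall$-formulas gives $tp_{\exists\forall}(\bar a|P)$. We call $M$ \emph{homogeneous} if finite tuples with the same type over $\emptyset$ lie in one orbit of $\mathrm{Aut}(M)$.

After the work of A.~Nies \cite{Nie} in rank two, A.~Ould Houcine \cite{OH} and, independently, C.~Perin and R.~Sklinos \cite{PS} proved that free groups are homogeneous. Existential types do not suffice \cite{KN}. The theorem has since been extended within the class of hyperbolic groups. A.~Dente-Byron and C.~Perin \cite{DBP} characterized the homogeneous torsion-free hyperbolic groups, and V.~Guirardel, G.~Levitt and R.~Sklinos \cite{GLS} treated free products of a free group with one-ended hyperbolic prototypes. S.~Andr\'e \cite{And} showed that in a virtually free group a type consists of boundedly many orbits. S.~Andr\'e and G.~Paolini \cite{AP} proved the homogeneity of many hyperbolic groups generated by torsion.

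Here we consider free products whose factors need not be hyperbolic, equationally noetherian, torsion-free or even countable. Our first result makes no assumption on the factor at all.

\begin{thm}\label{thm1}
Let $G$ be any group, $F$ a free group of finite rank and $P$ a finite subset of $\G=G*F$. If $\bar a,\bar b\in\G^n$ satisfy
$$tp_{\exists\forall}(\bar a|G\cup P)=tp_{\exists\forall}(\bar b|G\cup P),$$
then some automorphism of $\G$ fixes $G\cup P$ pointwise and sends $\bar a$ to $\bar b$. If $\G$ is equationally noetherian, the same holds for infinite $P$.
\end{thm}

For $G=1$ this gives \cite[Theorem 1.1]{OH}. For general $G$ the finiteness of $P$ cannot be dropped (Section \ref{sec-rem}).

Without parameters some hypothesis is needed, since a free product of two homogeneous groups can fail to be homogeneous \cite{LPS}. Throughout the paper,
$$\G=A_1*\dots*A_k*F,$$
where $k\geq0$, the \emph{factors} $A_i$ are arbitrary nontrivial groups, and $F$ is free of finite rank. An element, tuple or subgroup is \emph{peripheral} if it is trivial or lies in a conjugate of a factor. An automorphism is \emph{pure} if its restriction to each factor is a conjugation. We allow the language of groups to be enriched by any relations on $\G$ which are invariant under pure automorphisms.

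\begin{defn}
(1) A \emph{family} in a group is a finite sequence $\fa=(\bar a_1;\dots;\bar a_r)$ of finite tuples, each taken up to conjugation. Its \emph{type} is the set of formulas satisfied by $(\bar a_1^{\gamma_1},\dots,\bar a_r^{\gamma_r})$ for some $\gamma_1,\dots,\gamma_r$. The group is \emph{conjugacy homogeneous} if any two families with the same type differ by an automorphism.

(2) The factors of $\G$ are \emph{recognizable} if each peripheral element satisfies a formula all of whose solutions in $\G$ are peripheral.
\end{defn}

Taking $r=1$ shows that conjugacy homogeneity implies homogeneity.

\begin{thm}\label{thm2}
Suppose that the factors of $\G$ are recognizable. Then $\G$ is conjugacy homogeneous if and only if any two families of peripheral tuples with the same type differ by an automorphism.
\end{thm}

The remaining statements are in the plain language of groups. We write $D_\infty$ for the infinite dihedral group.

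\begin{thm}\label{thm3}
Let $A_1,\dots,A_k$ be conjugacy homogeneous groups, each satisfying a nontrivial law. Suppose that, among $A_1,\dots,A_k,\Z,D_\infty$, elementarily equivalent groups are isomorphic. Then $A_1*\dots*A_k$ is conjugacy homogeneous.
\end{thm}

A group is \emph{prime} if it embeds elementarily in every model of its theory. Finite groups are prime, and so are nonabelian free nilpotent groups of finite rank \cite{OS}.

\begin{cor}\label{cor1}
A free product of finitely many finitely generated groups, each of which is either abelian, or prime and subject to a nontrivial law, is homogeneous.
\end{cor}

This applies for instance to $\Z^2*\Z$ and to $\Z^2*\Z^3*\Z/5\Z$. Following \cite{OH}, a group $A$ is \emph{strongly co-hopfian} if there is a finite subset of $A\setminus\{1\}$ such that every endomorphism killing none of its elements is an automorphism.

\begin{cor}\label{cor2}
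If $A$ is finitely presented, strongly co-hopfian and has Serre's property FA, then $A*F$ is homogeneous. In particular $\mathrm{SL}_n(\Z)*F$ is homogeneous for $n\geq3$.
\end{cor}

Section 2 lists the results that we quote, and Section 3 proves four lemmas. In Section 4 we introduce a definable equivalence relation on homomorphisms and show that it preserves the injectivity of an inclusion. In Section 5 we use it to shorten an elementary embedding into an ultrapower until it has finite length. Theorem \ref{thm2} is proved in Section 6, Theorem \ref{thm1} in Section 7, and the applications in Section 8. Section 9 contains some remarks.

\begin{rem}
Several ideas come from earlier work. Related homomorphisms and their use in formulas go back to Z.~Sela and were developed in \cite{Per,PS}. Claim 2 of Section 4 adapts an argument from that setting, using the trees of cylinders of \cite{GL11}. Limit trees are due to M.~Bestvina and F.~Paulin \cite{Bes,Pau}. Shortening over arbitrary free products was introduced by E.~Jaligot and Z.~Sela \cite{JS}, and Proposition \ref{prop-bounded} is close to \cite[Proposition 1.8]{Sel}. Lemma \ref{lem-linear} is in the spirit of \cite{Cul,KV}. The two main additions are a degree argument (Section 4), which takes the place of hyperbolic towers, and a descent from the ultrapower (Section 6), which takes the place of the finiteness and co-Hopf properties of hyperbolic groups. We use neither quantifier elimination nor the solution of Tarski's problem.
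\end{rem}

\section{Prerequisites}

We use Bass--Serre theory \cite{Ser} freely. Actions on simplicial trees are without inversions. By Serre's lemma, a finitely generated group acting on a simplicial or real tree is elliptic as soon as each of its elements is. A \emph{Grushko tree} is a $\G$-tree with finite quotient and trivial edge stabilizers, whose nontrivial vertex stabilizers are exactly the conjugates of the factors.

The following facts are standard consequences of the action on a Grushko tree. A subgroup consisting of peripheral elements is peripheral. A non-peripheral subgroup with no nonabelian free subgroup is isomorphic to $\Z$ or $D_\infty$. For $c\neq1$, let $E(c)$ be the conjugate of a factor containing $c$ if $c$ is peripheral, and the centralizer of $c$ otherwise. In the first case $E(c)$ is malnormal. In the second case it is infinite cyclic, and its normalizer is either $E(c)$ or a copy of $D_\infty$ containing it with index two. Two groups of the form $E(c)$ are equal or intersect trivially.

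Let $U$ be a finitely generated group and $\cH$ a finite set of finitely generated subgroups. An \emph{$\cH$-tree} is a simplicial $U$-tree with finite or cyclic edge stabilizers in which the members of $\cH$ are elliptic. A subgroup is \emph{universally elliptic} if it is elliptic in all $\cH$-trees. The group $U$ is \emph{freely indecomposable relative to $\cH$} if it fixes a point in each $\cH$-tree with trivial edge stabilizers.

\begin{thm}[{\cite[Theorems 2.20 and 6.5]{GL17}}]\label{thm-jsj}
If $U$ is finitely presented relative to $\cH$, there is a minimal $\cH$-tree with universally elliptic edge stabilizers, in which every vertex stabilizer $Q$ is of one of the following kinds:
\begin{enumerate}
\item universally elliptic;
\item virtually $\Z^2$;
\item the fundamental group of a compact hyperbolic $2$-orbifold without mirrors, such that each incident edge stabilizer, and each intersection of $Q$ with a conjugate of a member of $\cH$, is finite or contained in a boundary subgroup. \qed
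\end{enumerate}
\end{thm}

A \emph{transverse covering} of a real tree is a covering by closed subtrees, any two of which share at most one point, such that every arc is covered by finitely many of them. Its \emph{skeleton} is the bipartite simplicial tree recording the incidence between these subtrees and their intersection points. Stabilizers of arcs and tripods are pointwise stabilizers. An arc is \emph{unstable} if some nondegenerate subarc has a larger stabilizer.

\begin{thm}[{\cite[Theorem 5.1]{Gui}}]\label{thm-rips}
Let $U$ be freely indecomposable relative to $\cH$. Let it act minimally and nontrivially on a real tree $Y$, with the members of $\cH$ elliptic and with trivial stabilizers of tripods and of unstable arcs. Then $Y$ has an invariant transverse covering in which each subtree, with the action of its stabilizer, is simplicial, or is a line with dense orbits, or is dual (modulo the kernel of the action) to an arational measured foliation on a compact $2$-orbifold. \qed
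\end{thm}

\section{Preliminaries}

Given a Grushko tree $W$ with a base vertex $o$, put $|\gamma|=d(o,\gamma o)$. For a tuple, $|\bar u|$ is the maximum over its entries.

\begin{lem}\label{lem-seg}
Let $m\geq1$.

$(1)$ Let $I\subseteq W$ be a segment of length at least $10m$. A nontrivial element moving both ends of $I$ by at most $m$ is hyperbolic, and its axis passes within $m/2$ of both ends. Any two such elements commute.

$(2)$ Conjugate tuples $\bar u,\bar u'$ with $|\bar u|,|\bar u'|\leq m$ are conjugate by some $t$ with $|t|\leq10m$.
\end{lem}

\begin{proof}
(1) Both ends are within $m/2$ of the axis or fixed set of the element. The fixed set of a nontrivial element has at most one point, so the element is hyperbolic. Two such elements translate by at most $m$ along a common segment of length at least $9m$. Their commutator therefore fixes an edge.

(2) Choose $t$ with $t\bar ut^{-1}=\bar u'$ and $|t|$ minimal. If $|t|>10m$, then $\bar u$ has an entry $u\neq1$, and (1) applies to $u$ and $[o,t^{-1}o]$. One of $u^{\pm1}t^{-1}o$ is then closer to $o$ than $t^{-1}o$, a contradiction.
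\end{proof}

We write $\chi$ for the rational Euler characteristic.

\begin{lem}\label{lem-chi}
Let $p:Q_1\to Q_2$ be an epimorphism between finitely generated free products of cyclic groups. Then $-\chi(Q_1)\geq-\chi(Q_2)$, and equality implies that $p$ is injective.
\end{lem}

\begin{proof}
Let $N_2$ be a free subgroup of finite index in $Q_2$. Its preimage $N_1$ has the same index and contains $\ker p$. By Kurosh's theorem, $N_1=F_r*C_1*\dots*C_t$ with $F_r$ free of rank $r$ and the $C_i$ finite and nontrivial. As $p$ kills the $C_i$,
$$-\chi(N_1)=r-1+\sum_i(1-1/|C_i|)\geq r-1\geq \mathrm{rk}(N_2)-1=-\chi(N_2).$$
Equality forces $t=0$ and $r=\mathrm{rk}(N_2)$, and free groups of finite rank are hopfian.
\end{proof}

\begin{lem}\label{lem-real}
In the situation of Theorem \ref{thm-rips}, suppose that $U\leq\G$, that peripheral subgroups of $U$ are elliptic in $Y$, and that arc stabilizers are trivial or infinite cyclic. Then every finitely generated universally elliptic subgroup of $U$ is elliptic in $Y$.
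\end{lem}

\begin{proof}
Let $u$ be hyperbolic in $Y$. By Serre's lemma it suffices to find an $\cH$-tree in which $u$ is hyperbolic. The axis of $u$ shares an arc with some subtree $Y_0$ of the transverse covering. Let $U_0$ be the stabilizer of $Y_0$. The skeleton is minimal, so it has finitely many orbits of edges.

If $Y_0$ is simplicial, collapse all subtrees of the covering outside the orbit of $Y_0$. After subdivision, the result is an $\cH$-tree in which $u$ is hyperbolic.

If $Y_0$ were a line with dense orbits, $U_0$ would be solvable and non-peripheral, hence $\Z$ or $D_\infty$. These groups have no dense orbit on a line.

In the remaining case $Y_0$ contains a tripod. So $U_0$ acts faithfully and is the group of an orbifold $\Sigma$ with an arational foliation. There are no mirrors, since a reflection would fix an arc. Point stabilizers in $U_0$ are trivial, cone or boundary subgroups. Collapsing the edges of the skeleton which are not adjacent to a translate of $Y_0$ thus gives an $\cH$-tree $T'$. If $uY_0\neq Y_0$, the axis of $u$ runs successively through the distinct trees $u^nY_0$, and $u$ is hyperbolic in $T'$. If $u\in U_0$, then $u$ has positive intersection number with the foliation. The foliation is a limit of weighted systems of two-sided simple closed curves, so $u$ has positive intersection number with one such curve. Refining $T'$ along that curve gives the required $\cH$-tree.
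\end{proof}

Let a group $G$ act on a simplicial tree $T$ with trivial edge stabilizers. Let $(H_l)_{l\in J}$ be a finite list of finitely generated non-elliptic subgroups, with minimal subtrees $T_{H_l}$. Sharing an edge generates an equivalence relation on the translates $\gamma T_{H_l}$. We call the union of an equivalence class a \emph{block}. Blocks are subtrees, distinct blocks have no common edge, and there are finitely many orbits of blocks. The group $H_l$ preserves the block containing $T_{H_l}$.

The \emph{block tree} is the following bipartite $G$-tree. On one side it has the vertices of $T$. On the other side it has the blocks and the edges of $T$ lying in no block. Adjacency is incidence.

\begin{lem}\label{lem-block}
$(1)$ Stabilizers of blocks are finitely generated.

$(2)$ Let $G'\geq G$ act with trivial edge stabilizers on a tree $T'$ containing $T$ as a $G$-invariant subtree, and extend the list to $(H_l)_{l\in J'}$ with $J'\supseteq J$. Suppose that, whenever $\gamma T'_{H_m}$ shares an edge with $T_{H_l}$ for some $\gamma\in G'$, $m\in J'$ and $l\in J$, we have $m\in J$ and $\gamma\in G$. Then every block of $T$ is a block of $T'$, and an element of $G'$ sending a block of $T$ to a block of $T$ lies in $G$.
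\end{lem}

\begin{proof}
(1) Given a block $C$, form the graph whose vertices are the edges of $C$ and the pairs $(l,\gamma H_l)$ with $\gamma T_{H_l}\subseteq C$, such a pair being joined to the edges of $\gamma T_{H_l}$. This graph is connected. The stabilizer of $C$ acts on it with finite quotient, because each $T_{H_l}/H_l$ is finite. Vertex stabilizers are trivial or conjugate to some $H_l$. Hence the group is finitely generated.

(2) By hypothesis, a translate $\gamma T'_{H_m}$ sharing an edge with a block of $T$ has $m\in J$ and $\gamma\in G$, so it lies in that block. Both assertions follow.
\end{proof}

\section{Related homomorphisms}\label{sec-rel}

Fix a family $\fa=(\bar a_1;\dots;\bar a_r)$ in $\G$ such that the groups $H_l=\langle\bar a_l\rangle$ are nontrivial. The notation introduced below is kept until the end of Section 7.

Choose nontrivial finitely generated subgroups $A_i^0=\langle\bar t_i\rangle\leq A_i$ such that $\G_0=A_1^0*\dots*A_k^0*F$ contains all the $H_l$. A free decomposition of $\G_0$ relative to the $A_i^0$ and the $H_l$, with as many factors as possible, gives
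$$\G_0=U_1*\dots*U_q*L$$
with $L$ free and with the following properties, after conjugating the $A_i$ and the $\bar a_l$ by elements of $\G_0$. Each $A_i^0$ and each $H_l$ lies in some $U_j$. The group $U_j$ is freely indecomposable relative to the nonempty set $\cH_j$ of those which it contains. By Kurosh's theorem, $U_j$ is the free product of some of the $A_i^0$ and a free group.

Replacing each $A_i^0$ by $A_i$ in this last product gives a group $\widehat U_j$, and $\G=\widehat U_1*\dots*\widehat U_q*L$. A nontrivial peripheral subgroup of $U_j$ is conjugate in $U_j$ into some $A_i^0$.

Fix $U=U_j$ and $\cH=\cH_j$. As $U$ is finitely presented relative to $\cH$, Theorem \ref{thm-jsj} applies. Edge stabilizers are nontrivial, by indecomposability. A virtually $\Z^2$ subgroup is peripheral, hence universally elliptic.

Let $Q=\pi_1(\Sigma)$ be a vertex group which is not universally elliptic. It is not peripheral, so it is not one-ended, and $\partial\Sigma\neq\emptyset$. Each boundary subgroup contains with finite index an edge stabilizer or a subgroup of a conjugate of a member of $\cH$. Otherwise an essential arc with both ends on that boundary component would split $U$ freely relative to $\cH$. Thus boundary subgroups are universally elliptic, and so are the finite cone subgroups.

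In the quotient graph of groups, replace the vertex of $Q$ by a star. Its centre carries $Q$. It has one edge and one leaf for each boundary component and each cone point, both carrying the corresponding cyclic group. The old edges are attached to the leaves. We call the centres \emph{surface} vertices and all other vertices \emph{rigid}. We obtain a $U$-tree $T$ such that:
\begin{itemize}
\item edge stabilizers are nontrivial, and finite or cyclic;
\item rigid vertex groups $R_v=\langle\bar s_v\rangle$ are finitely generated and universally elliptic;
\item each member of $\cH$ fixes a rigid vertex;
\item peripheral subgroups of surface vertex groups are cyclic.
\end{itemize}

For each orbifold $\Sigma$, let $S$ be the compact surface obtained by deleting small open discs around the cone points. We build a finite $2$-complex $K$ as follows. For each rigid vertex $v$ of $T/U$, take a rose $K_v$ with petals $\bar s_v$. For each edge $e$ between rigid vertices, add an edge $t_e$ and finitely many $2$-cells, which say that $t_e$ conjugates the two expressions of a generating tuple of the edge group to each other. Finally glue each $S$ along its boundary to the one-petal roses of its leaves. There is an epimorphism $\pi_1K\to U$ whose kernel is normally generated by loops in the roses. Fix a finite generating tuple $\bar s$ of $\pi_1K$, and use the same name for its image in $U$.

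\begin{defn}
Two homomorphisms from $\pi_1K$ (or from $U$) to a group $M$ are \emph{related} if on each $\pi_1K_v$ (or $R_v$) they differ by a conjugation in $M$.
\end{defn}

This is an equivalence relation. A homomorphism related to one which factors through $U$ also factors through $U$. Since $\pi_1K$ is finitely presented, there is an existential formula $\rho(\bar x,\bar y)$ with the following property: for any $f:U\to M$, the solutions of $\rho(f(\bar s),\bar y)$ in $M$ are exactly the tuples $g(\bar s)$ with $g:U\to M$ related to $f$.

\begin{prop}\label{prop-rel}
Let $g:U\to\G$ be related to the inclusion. Then $g$ is injective and sends non-peripheral elements to non-peripheral elements.
\end{prop}

\begin{proof}
Each $A_i^0\leq U$ has a $U$-conjugate in some $R_v$. Amalgamate the corresponding conjugate of $A_i$ to $R_v$ along it. This gives a splitting of $\widehat U=\widehat U_j$, with tree $\widehat T$, with the same edge and surface groups and with larger rigid groups $\widehat R_v$. The map $g$ extends to $\widehat U$ so as to be a conjugation on each $\widehat R_v$.

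Compose the extension with the retraction $\G\to\widehat U$ which kills the other free factors. We get an endomorphism $h$ of $\widehat U$ which is a conjugation on each $\widehat R_v$. It suffices to show that $h$ is an automorphism. Indeed, $h$ then preserves the set of peripheral elements and its complement, while the retraction sends peripheral elements to peripheral elements.

\claim{1}{The map $h$ sends each surface group $Q=\pi_1(\Sigma)$ isomorphically onto a conjugate of $Q$.}

Let $X_0$ be the disjoint union of spaces $K(\widehat R_v,1)$. Attach mapping cylinders for the edges between rigid vertices, and attach the surfaces $S$ along their boundaries. The resulting space $X$ is a $K(\widehat U,1)$. Indeed, $S$ together with the spaces of its cone groups is homotopy equivalent to a wedge of circles and of these spaces. So it is a $K(Q,1)$, and $X$ is a graph of aspherical spaces with $\pi_1$-injective edge maps. By homotopy extension, $h$ is induced, up to conjugation, by a map $\psi:X\to X$ which is the identity on $X_0$.

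Use homology with coefficients in $\Z/2\Z$. The group $H_2(X)$ is the sum of the $H_2(A_i)$ over the factors of $\widehat U$, and each of these factors is conjugate into some $\widehat R_v$. So $H_2(X_0)\to H_2(X)$ is onto, and the boundary map
$$H_2(X,X_0)\to H_1(X_0)$$
is injective. The classes $[S]$ and $\psi_*[S]$ have the same boundary. Hence they are equal.

Let $S'$ be $S$ minus an open collar of its boundary, and make $\psi|_S$ transverse to $\partial S'$ by a homotopy relative to $\partial S$. Since $\psi_*[S]=[S]$, some component $N$ of the preimage of $S'$ in $S$ maps to $(S',\partial S')$ with odd degree. It lies in the interior of $S$. The image of $\pi_1N$ has finite index in $\pi_1S'$, since a map which lifts to a noncompact cover has degree zero. Let $Q_N$ be the image of $\pi_1N$ in $Q$ under inclusion. Then $h(Q_N)$ has finite index $d$ in a conjugate $Q'$ of $Q$. Moreover, the boundary curves of $N$ are sent into boundary or cone subgroups of $Q'$.

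Add to $N$ those components of $\Sigma\setminus N$ which are discs with at most one cone point. As $Q_N$ is infinite, we get an incompressible suborbifold $\Sigma_N$ with group $Q_N$. Its complementary pieces have $\chi\leq0$. By Lemma \ref{lem-chi},
$$-\chi(\Sigma)\geq-\chi(\Sigma_N)\geq-d\,\chi(\Sigma)>0.$$
So $d=1$, the map $h:Q_N\to Q'$ is an isomorphism, and all complementary pieces have $\chi=0$.

A piece containing a component of $\partial\Sigma$ has a second boundary curve, so it is an annulus without cone points. These annuli account for as many boundary curves of $\Sigma_N$ as $\Sigma$ has. On the other hand, the boundary curves of $\Sigma_N$ give pairwise nonconjugate maximal infinite cyclic subgroups of $Q_N$. Their images are therefore pairwise nonconjugate full boundary subgroups of $Q'$. So $\Sigma_N$ has no further boundary curve, and $Q_N=Q$. This proves the claim.

\claim{2}{The map $h$ is an automorphism.}

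We may assume that $\widehat T$ has an edge. Write $G_x$ for stabilizers in $\widehat U$. Every edge stabilizer lies in a unique group $E(c)$, which is contained in $\widehat U$ together with its normalizer. Let $\mathcal E$ be the set of groups $E(c)$ arising in this way. Each $E\in\mathcal E$ is a conjugate of a factor or contains an edge stabilizer with finite index. So its normalizer $N(E)$ fixes a vertex $x$ of $\widehat T$.

If $G_v\cap E\neq1$, the stabilizer of every edge of $[v,x]$ meets $E$ nontrivially, and hence lies in $E$. Thus the edges with stabilizer in $E$ form a subtree, whose vertices are the $v$ with $G_v\cap E\neq1$. These subtrees partition the edges of $\widehat T$. So the bipartite graph $T_c$ on $V(\widehat T)\sqcup\mathcal E$, in which $v$ is joined to $E$ when $G_v\cap E\neq1$, is a tree. Its quotient is finite.

By Claim 1, $h$ maps each $G_v$ isomorphically onto a conjugate. The same holds for each $E\in\mathcal E$. This is clear for a factor. For non-peripheral $E$, it holds because $h$ is a conjugation on an edge group of finite index in $E$, and roots of non-peripheral elements are unique. As $N(E)$ is elliptic, $h$ is injective on it, and comparing indices gives $h(N(E))=N(h(E))$.

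We can therefore define an $h$-equivariant map $h_*$ on the vertices of $T_c$, with $h_*E=h(E)$, which preserves each orbit and for which every $h:G_x\to G_{h_*x}$ is an isomorphism. It preserves adjacency. We check that it is locally injective.

Let $E,E'$ be adjacent to $v$ with $h(E)=h(E')$. If $v$ is rigid, $h$ is a conjugation on $G_v$, and so $E=E'$. If $v$ is a surface vertex, take nontrivial $c\in G_v\cap E$ and $c'\in G_v\cap E'$. The group $h(G_v)\cap h(E)$ is cyclic. Hence $\langle c,c'\rangle$ is cyclic, and again $E=E'$.

Let $v,v'$ be adjacent to $E$ with $h_*v=h_*v'$. Then $v'=\gamma v$ for some $\gamma$ with $h(\gamma)\in h(G_v)$, and we may choose $\gamma$ with $h(\gamma)=1$. Now $E$ and $\gamma^{-1}E\gamma$ are adjacent to $v$ and have the same image. So $\gamma\in N(E)$, whence $\gamma=1$.

It follows that $h_*$ injects the set of $G_x$-orbits of edges at $x$ into the corresponding set at $h_*x$. These sets are finite and have the same size, so $h_*$ is locally bijective. Thus $h_*$ is an automorphism of the tree $T_c$. Since it preserves orbits and $h$ is bijective between stabilizers, $h$ is bijective.
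\end{proof}

\section{Bounded homomorphisms}

In this section and the next, the factors of $\G$ are recognizable. Let $\fb=(\bar b_1;\dots;\bar b_r)$ be a second family, and let $\G^\omega$ be an ultrapower of $\G$ over an arbitrary index set. A \emph{system} $f$ consists of homomorphisms $f_j:U_j\to\G^\omega$ for $1\leq j\leq q$. We omit $j$ when it is clear. Two systems are related if their components are.

\begin{defn}
A system $f$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] each $f_j$ is injective;
\item[(A2)] each $f(\bar a_l)$ is conjugate to $\bar b_l$;
\item[(A3)] the families $(f(\bar t_1);\dots;f(\bar t_k))$ and $(\bar t_1;\dots;\bar t_k)$ have the same type;
\item[(A4)] if $f_j(c)$ is conjugate to a peripheral element of $\G$, then $c$ is peripheral.
\end{itemize}
It is \emph{stably admissible} if every system related to it is admissible.
\end{defn}

By (A3) and recognizability, an admissible system sends each peripheral element to an element of $\G^\omega$ represented by peripheral elements.

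\begin{lem}\label{lem-exist}
If $\fa$ and $\fb$ have the same type, there is a stably admissible system in some ultrapower.
\end{lem}

\begin{proof}
Let $\bar s$ now be the concatenation of the generating tuples of the $U_j$, and write $\bar a_l=\bar w_l(\bar s)$. For $\varphi\in tp(\bar s)$, the formula $\exists\bar x\,(\varphi(\bar x)\wedge\bigwedge_l\bar z_l=\bar w_l(\bar x))$ is in the type of $\fa$, hence in that of $\fb$. So some ultrapower contains a realization $\bar s'$ of $tp(\bar s)$ with each $\bar w_l(\bar s')$ conjugate to $\bar b_l$.

The assignment $\bar s\mapsto\bar s'$ defines a system satisfying (A2) and (A3). These conditions pass to related systems, because the members of $\cH_j$ fix rigid vertices.

By Proposition \ref{prop-rel}, $tp(\bar s)$ contains
$$\forall\bar y\,(\rho_j(\bar x_j,\bar y)\to c(\bar y)\neq1)$$
for each word $c$ which is nontrivial in $U_j$. It also contains
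$$\forall\bar y\,(\rho_j(\bar x_j,\bar y)\to\neg\pi(c(\bar y)))$$
for each non-peripheral $c\in U_j$ and each formula $\pi$ having only peripheral solutions in $\G$. These formulas hold for $\bar s'$, which gives (A1) and (A4) for all related systems.
\end{proof}

Fix a Grushko tree $W$ with base vertex $o$, and let $U$ and $K$ be as in Section \ref{sec-rel}. For $f:\pi_1K\to\G$ put
$$\lambda(f)=|f(\bar s)|,\qquad \mu(f)=\max_{v\text{ rigid}}\ \min_{\gamma\in\G}|f(\bar s_v)^\gamma|.$$

\begin{lem}\label{lem-linear}
There are a constant $C$ and a finite set $\Omega\subseteq\pi_1K$, whose elements are nontrivial in $U$, with the following property. If no homomorphism related to $f:\pi_1K\to\G$ kills an element of $\Omega$, then some $g$ related to $f$ satisfies $\lambda(g)\leq C(\mu(f)+1)$.
\end{lem}

\begin{proof}
Let $\Pi$ be the fundamental groupoid of $K$ on the base points of the roses. Extend $f$ to $\Pi$ and conjugate at each base point. We obtain a morphism $f':\Pi\to\G$ with $|f'(\bar s_v)|\leq\mu(f)$ for all $v$. Any morphism which agrees with $f'$ on the roses restricts to a homomorphism related to $f$. We may change $f'$ on the edges $t_e$ and on the surfaces independently. So it is enough to bound linearly the images of fixed generators of each of these parts. For $t_e$ this is Lemma \ref{lem-seg}(2).

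Consider a surface $S$. It has one base point on each boundary component. Let $\mathcal M$ be the group of homeomorphisms of $S$ which fix these points and preserve the orientation of each boundary component. Precomposing on $S$ with an element of $\mathcal M$ does not change $f'$ on the roses. Up to isotopy and $\mathcal M$, there are finitely many two-sided simple closed curves which do not bound a disc in $S$. All are nontrivial in $\pi_1(\Sigma)$, and we put representatives of them in $\Omega$. By hypothesis, $f'$ then kills no such curve.

Realize $f'$ by a map from $S$ to a graph of spaces for $W/\G$. We can arrange that the map is transverse to the midpoints of the edges and that $\partial S$ crosses them $D$ times in total, where $D\leq\mu(f)\,|\pi_0(\partial S)|$. The preimage of the midpoints consists of $D/2$ arcs and of circles, and the circles bound discs. If a path $\alpha$ between base points crosses this preimage $n$ times, then $|f'(\alpha)|\leq n$.

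Thicken the arcs to rectangles and slightly enlarge the outermost discs. Take these as $2$-cells of a cellulation of $S$. Its $1$-skeleton meets the preimage in exactly $D$ points. Delete interior edges separating distinct faces until one face remains, and then prune the vertices of valence one. We obtain a graph containing $\partial S$ whose complement is an open disc.

Forget the vertices of valence two other than the base points. The number of edges is then bounded in terms of $S$. So $S$ is obtained from a polygon by one of finitely many gluing patterns, and the graph is the image under some $\tau\in\mathcal M$ of one of finitely many model graphs. In each model, fix edge paths representing the generators of the groupoid of $S$. Every edge of our graph crosses the preimage at most $D$ times. So $f'\circ\tau_*$ satisfies the required bound.
\end{proof}

Let $\G^*\leq\G^\omega$ consist of the elements $(\gamma_n)$ with $\lim_\omega|\gamma_n|<\infty$.

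\begin{prop}\label{prop-bounded}
If there is a stably admissible system, there is an admissible system with values in $\G^*$.
\end{prop}

\begin{proof}
We treat each $U=U_j$ separately. As $\pi_1K$ is finitely presented, the given map $U\to\G^\omega$ is represented by homomorphisms $f_n:\pi_1K\to\G$. Choose $g_n$ related to $f_n$ with $\lambda_n=\lambda(g_n)$ minimal. The $g_n$ define a related map $g:U\to\G^\omega$, and these maps form an admissible system.

By (A1) for all related systems and \L o\'s's theorem applied to $\rho$, almost every $g_n$ satisfies the hypothesis of Lemma \ref{lem-linear}. So, for almost all $n$,
\begin{equation}\label{eq-lin}
\lambda_n\leq C(\mu(g_n)+1).
\end{equation}

Suppose for a contradiction that $\lim_\omega\lambda_n=\infty$. Then $U$ acts on the ultralimit of the pointed trees $(W,d/\lambda_n,o)$. There is no global fixed point, since $W/\G$ is finite and $g_n$ is shortest among its conjugates. Let $Y$ be the minimal subtree. By (A2) and (A3), for $c$ in a member of $\cH$ the translation length of $g_n(c)$ is almost everywhere constant. So the members of $\cH$, and with them all peripheral subgroups of $U$, are elliptic in $Y$.

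Let $c\neq1$ fix an arc of $Y$. By (A1) and Lemma \ref{lem-seg}(1), $g_n(c)$ is hyperbolic for almost all $n$, so $c$ is not peripheral. The axis of $g_n(c)$ passes within $o(\lambda_n)$ of points approximating the ends of the arc. Hence $c$ fixes no tripod. If $c'\neq 1$ fixes a subarc, then $g_n(c')$ commutes with $g_n(c)$. It therefore has the same axis, and its translation length is $o(\lambda_n)$, so $c'$ fixes the whole arc. Thus unstable arcs have trivial stabilizers. Nontrivial arc stabilizers are abelian by (A1) and non-peripheral, hence infinite cyclic.

By Lemma \ref{lem-real}, each $R_v$ fixes a point of $Y$. Since $W/\G$ is finite, this gives $\lim_\omega\mu(g_n)/\lambda_n=0$, which contradicts \eqref{eq-lin}.
\end{proof}

\section{Homogeneity in free products}

When the factors are infinite, $\G^*$ is in general much larger than $\G$, and we must come back to $\G$. We do so by comparing blocks.

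For a Grushko tree $W$, let $\mathrm{vol}(\fa,W)$ be the total number of edges of the graphs $W_{H_l}/H_l$, where $H_l$ runs over the non-peripheral groups of the family. Let $e(\fa,W)$ be the number of $\G$-orbits of edges which meet these trees $W_{H_l}$. Since $e\leq\mathrm{vol}$, the pairs $(\mathrm{vol}(\fa,W),-e(\fa,W))$ have a lexicographic minimum as $W$ varies. We denote it by $\kappa(\fa)$.

\begin{prop}\label{prop-descent}
Suppose that $\kappa(\fb)\leq\kappa(\fa)$, that each $\bar a_l$ is peripheral exactly when $\bar b_l$ is, and that there is a stably admissible system. Then there are families $\fp,\fp'$ of peripheral tuples, with the same type, which have the following property. For every automorphism $\sigma$ of the structure $\G$ sending $\fp$ to $\fp'$, there is a pure automorphism $\alpha$ such that $\alpha\sigma$ sends $\fa$ to $\fb$.
\end{prop}

\begin{proof}
Let $W$ realize $\kappa(\fb)$. By Proposition \ref{prop-bounded}, there is an admissible system $f$ with values in $\G^*$. Let $W^*$ be the component containing $W$ of the ultrapower of the graph $W$. It is a tree on which $\G^*$ acts with trivial edge stabilizers, and $W^*/\G^*=W/\G$. In particular, an element of $\G^*$ sending an edge of $W$ into $W$ belongs to $\G$.

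Put $H_l'=\langle\bar b_l\rangle$. Blocks in $W$ and $W^*$ are taken with respect to the non-peripheral $H_l'$. By Lemma \ref{lem-block}(2), the blocks of $W^*$ are the $\G^*$-translates of those of $W$. A block of $W$ has the same stabilizer in $\G$ and in $\G^*$, and distinct $\G$-orbits of blocks give distinct $\G^*$-orbits.

By (A2) and Lemma \ref{lem-seg}(2), $f(\bar a_l)$ is conjugate to $\bar b_l$ inside $\G^*$. If $U_j$ contains a non-peripheral $H_l$, let $Z_j$ be the minimal subtree of $f(U_j)$ in $W^*$, regarded as a $U_j$-tree. Otherwise $U_j$ is one of the $A_i^0$, by indecomposability, and we let $Z_j$ be a point.

\claim{1}{The tree $Z_j$ has trivial edge stabilizers, and its nontrivial vertex stabilizers are the conjugates of the $A_i^0\leq U_j$.}

We may assume that $Z_j$ is not a point. Edge stabilizers are trivial by (A1). Each $A_i^0$ is elliptic, by the observation following the definition of admissibility and Serre's lemma. So it suffices to show that every vertex stabilizer $G_v$ is peripheral.

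Consider the blocks of $Z_j$ with respect to the non-peripheral $H_l\leq U_j$. Such a block $C$ lies in a unique block of $W^*$. Hence $f$ maps the stabilizer of $C$ into a $\G^*$-conjugate of $\G$. If $c$ preserves $C$ and fixes a vertex, then $f(c)$ is conjugate to an element of $\G$ which is elliptic in $W^*$, and so in $W$. By (A4), $c$ is peripheral. Thus the block tree of $Z_j$ has peripheral edge stabilizers.

We may therefore refine the block tree at the orbit of $v$, using the action of $G_v$ on a Grushko tree of $U_j$ (with factors the $A_i^0$). Then collapse all the old edges. The result has trivial edge stabilizers. Peripheral subgroups are elliptic in it. So are the non-peripheral $H_l$, since they preserve blocks. By indecomposability $U_j$ fixes a point of this tree. So $G_v$ is elliptic in the Grushko tree, which proves the claim.

\medskip
Join the graphs of groups $Z_j/U_j$ by edges with trivial groups, add loops for a basis of $L$, and enlarge each $A_i^0$ to $A_i$. By Claim 1 we get a Grushko tree $Z$ of $\G$ which contains each $Z_j$ as a $U_j$-invariant subtree. It satisfies:
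\begin{itemize}
\item[$(*)$] if $\gamma\in\G$ sends an edge of $Z_{j'}$ to an edge of $Z_j$, then $j'=j$ and $\gamma\in U_j$.
\end{itemize}
Blocks in $Z$ are taken with respect to the non-peripheral $H_l$.

\claim{2}{There are representatives of the orbits of blocks of $Z$ and of $W$, with stabilizers $B_1,\dots,B_m$ and $B_1',\dots,B_m'$ respectively, such that each $B_\nu$ lies in some $U_j$ and $f(B_\nu)$ is conjugate to $B_\nu'$ in $\G^*$.}

The tree $Z_{H_l}$ is identified with $W^*_{f(H_l)}$, which is a translate of $W_{H'_l}$. So $\mathrm{vol}(\fa,Z)=\mathrm{vol}(\fb,W)$. The set of edges of $\bigsqcup_l Z_{H_l}/H_l$ has a map $p$ to the edges of $Z/\G$ and a map $p'$ to the edges of $W^*/\G^*$. Their images have $e(\fa,Z)$ and $e(\fb,W)$ elements respectively. By $(*)$, $p'$ factors through $p$. Hence
$$\kappa(\fa)\leq(\mathrm{vol}(\fa,Z),-e(\fa,Z))\leq\kappa(\fb)\leq\kappa(\fa).$$
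Equality holds throughout, so $p$ and $p'$ have the same fibres. As $\G^*$ acts freely on edges, this means:
\begin{itemize}
\item[$(**)$] if $\gamma\in\G^*$ sends an edge of $W^*_{f(H_{l'})}$ to an edge of $W^*_{f(H_l)}$, and $H_l\leq U_j$, then $H_{l'}\leq U_j$ and $\gamma\in f(U_j)$.
\end{itemize}

By $(*)$ and $(**)$, Lemma \ref{lem-block}(2) applies to both inclusions $Z_j\subseteq Z$ and $Z_j\subseteq W^*$. Choose representatives of the $U_j$-orbits of blocks of $Z_j$, for all $j$. They represent without repetition the $\G$-orbits of blocks of $Z$, and also the $\G^*$-orbits of blocks of $W^*$. Their stabilizers do not grow in either case. The comparison of $W^*$ with $W$ made above now proves the claim.

\medskip
Let $\theta_\nu:B_\nu\to B_\nu'$ be the isomorphism given by $f$ followed by a conjugation. It preserves peripherality in both directions, by (A3) and (A4). Every non-peripheral $\bar a_l$ has a $U_j$-conjugate in some $B_\nu$. The image of this conjugate under $\theta_\nu$ is conjugate to $\bar b_l$ in $\G^\omega$, and hence in $\G$.

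The nontrivial maximal peripheral subgroups of $B_\nu$ are its nontrivial vertex stabilizers in the block. By Lemma \ref{lem-block}(1) and Grushko's theorem, they are finitely generated and fall into finitely many $B_\nu$-conjugacy classes. Let $\fp$ consist of generating tuples of representatives of these classes, for all $\nu$, followed by the peripheral $\bar a_l$. Let $\fp'$ consist of the images of those generating tuples under the $\theta_\nu$, followed by the peripheral $\bar b_l$. Each tuple of $\fp$ is $U_j$-conjugate to a tuple of words in some $\bar t_i$, and $\fp'$ is the image of $\fp$ under $f$ up to conjugation. By (A3), $\fp$ and $\fp'$ have the same type.

Let $\sigma$ send $\fp$ to $\fp'$. By recognizability, $\sigma$ preserves the set of peripheral elements, so it permutes the conjugates of the factors. Replace $\fa$, $B_\nu$, $\theta_\nu$ by $\sigma(\fa)$, $\sigma(B_\nu)$, $\theta_\nu\sigma^{-1}$, and twist the action on $Z$ accordingly. Now each peripheral $\bar a_l$ is conjugate to $\bar b_l$, and $\theta_\nu$ is a conjugation on each maximal peripheral subgroup of $B_\nu$. Pure automorphisms preserve the conjugacy class of every peripheral tuple, so the next claim ends the proof.

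\claim{3}{Some pure automorphism agrees on each $B_\nu$ with $\theta_\nu$, up to conjugation.}

The block tree of $Z$ expresses $\G$ as a finite graph of groups. Delete the edges and vertices which carry the trivial group. What remains is a possibly disconnected graph of groups $\Delta$, whose vertices carry $A_1,\dots,A_k,B_1,\dots,B_m$. It has one edge for each $B_\nu$-conjugacy class of nontrivial maximal peripheral subgroups $M$ of $B_\nu$. The two edge maps are the inclusion $M\leq B_\nu$ and a conjugation of $M$ into a factor $A_i$. The latter is unique up to an inner automorphism of $A_i$. We have $\G=D*F_n$, where $D$ is the free product of the fundamental groups of the components of $\Delta$ and $F_n$ is free of rank $n$. In the same way, $W$ gives $\Delta'$ and $\G=D'*F_{n'}$.

Since $\theta_\nu$ is a conjugation on each $M$, the $\theta_\nu$ and the identity maps of the $A_i$ define an isomorphism of graphs of groups $\Delta\to\Delta'$. It induces an isomorphism $D\to D'$ which agrees with these maps on the vertex groups, up to conjugation. Killing the factors gives $F\cong\overline D*F_n\cong\overline{D'}*F_{n'}$ with $\overline D\cong\overline{D'}$. So $n=n'$, and the isomorphism $D\to D'$ extends to the required automorphism of $\G$.
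\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
The condition is clearly necessary. Conversely, let $\fa$ and $\fb$ have the same type. Discard the tuples which generate the trivial group, and assume by symmetry that $\kappa(\fb)\leq\kappa(\fa)$. By recognizability, $\bar a_l$ is peripheral if and only if $\bar b_l$ is. Lemma \ref{lem-exist} allows us to apply Proposition \ref{prop-descent}, and the hypothesis provides $\sigma$. \qed

\section{Dealing with parameters}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
We take $G$ as the only factor, or no factor if $G=1$. Add to the language a relation for the $\G$-conjugacy class of each finite tuple from $G$. These relations are invariant under pure automorphisms, and they make the factor recognizable. Two families of peripheral tuples with the same type are now equal as families.

Let $P$ be finite. We append it to $\bar a$ and $\bar b$. If $G\neq1$, we also append to both a tuple $\bar c$ from $G$ which contains a nontrivial element and all the $G$-syllables of the entries of $\bar b$. The new tuples have the same $\exists\forall$-type over $G$, in the language of groups. We may assume that they generate nontrivial groups. Conjugacy to a tuple from $G$ is an existential condition, so $\bar a$ is peripheral if and only if $\bar b$ is.

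We first show that a pure automorphism sends $\bar a$ to $\bar b$. For this we may assume $\kappa(\bar b)\leq\kappa(\bar a)$. Apply Section \ref{sec-rel} to the family $(\bar a)$, and write $\bar a$, up to conjugation, as $\bar w(\bar s)$. Consider the following conditions on $\bar x=(\bar x_j)_j$, which have parameters in $G$:
\begin{enumerate}
\item each $\bar x_j$ satisfies the relations of $U_j$;
\item the words representing $\bar t_1$, evaluated at $\bar x$, give a conjugate of $\bar t_1$ (omitted if $G=1$);
\item $\forall\bar y\,\forall z\,(\rho_j(\bar x_j,\bar y)\to u(\bar y)^z\neq\gamma)$, for each non-peripheral $u\in U_j$ and each $\gamma\in G$.
\end{enumerate}
They hold for $\bar s$, by Proposition \ref{prop-rel}. Each of them is existential or universal. So, for a finite conjunction $\varphi$ of them, the formula $\exists\bar x\,\exists z\,(\varphi(\bar x)\wedge\bar v=\bar w(\bar x)^z)$ is $\exists\forall$. It holds for $\bar v=\bar a$, hence for $\bar v=\bar b$.

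Thus some ultrapower contains a solution $\bar s'$ of all the conditions with $\bar w(\bar s')$ conjugate to $\bar b$. Consider any system related to $\bar s\mapsto\bar s'$. It satisfies (A2). It satisfies (A3) by (2), and (A4) by (3). It kills no nontrivial peripheral element by (2), and no other element by (3) with $\gamma=1$. So $\bar s\mapsto\bar s'$ is stably admissible. Proposition \ref{prop-descent}, with $\sigma$ the identity, gives a pure automorphism $\alpha$ sending $\bar a$ to a conjugate of $\bar b$. After composing with an inner automorphism, $\alpha(\bar a)=\bar b$.

If $G\neq1$, then $\alpha$ acts on $G$ as conjugation by some $\gamma$ which centralizes $\bar c$. By malnormality $\gamma\in G$. Let $\tau$ be conjugation by $\gamma^{-1}$ on $G$ and the identity on $F$. It fixes $\bar c$, and therefore $\bar b$. So $\tau\alpha$ fixes $G$ and sends $\bar a$ to $\bar b$. It fixes $P$, since $P$ was appended to both tuples.

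Finally, an endomorphism fixing $G$ is determined by the image of a basis of $F$, and the condition that it fixes $P$ is a system of equations, with coefficients in $\G$, on this image. If $\G$ is equationally noetherian, the system is equivalent to a finite subsystem. This reduces an arbitrary $P$ to a finite one. \qed

\section{Free products of groups satisfying a law}

\begin{lem}\label{lem-law}
Suppose that each factor of $\G$ satisfies a nontrivial law and is elementarily equivalent neither to $\Z$ nor to $D_\infty$. Then the relation ``$\langle y,z\rangle$ is peripheral'' is definable without parameters in the language of groups.
\end{lem}

\begin{proof}
The two-variable laws of a factor, or of $D_\infty$, form a nontrivial normal subgroup of the free group of rank two. Finitely many such subgroups intersect nontrivially. So some nontrivial word $w$ is a law in all factors and in $D_\infty$. Let $\varepsilon(x,y)$ be the formula
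$$w(u,u^x)=w(u,u^y)=1,\quad\text{where } u=[x,y].$$
It holds if $\langle x,y\rangle$ is peripheral, cyclic or infinite dihedral.

In any other case, by the theorems of Kurosh and Grushko, $\langle x,y\rangle$ is a free product of two nontrivial cyclic groups, different from $D_\infty$. Its derived subgroup is free and $u\neq1$. If $u$ commuted with $u^x$ and $u^y$, the maximal cyclic subgroup of the derived subgroup containing $u$ would be normal in $\langle x,y\rangle$, which is impossible. So one of the pairs $(u,u^x)$, $(u,u^y)$ freely generates a free group, and $\varepsilon(x,y)$ fails.

Let $x^2\neq1$ and $D(x)=\{y:\varepsilon(x,y)\}$. If $x$ is peripheral, then $D(x)=E(x)$. Otherwise $D(x)$ is the normalizer of $E(x)$, which is $\Z$ or $D_\infty$. Choose a sentence $\xi$ true in all factors and false in $\Z$ and $D_\infty$. Then $\langle y,z\rangle$ is peripheral if and only if
$$y^2=z^2=[y,z]=1\quad\text{or}\quad\exists x\,\bigl(x^2\neq1\wedge y,z\in D(x)\wedge D(x)\models\xi\bigr).\qedhere$$
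\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}.}
Discard trivial groups, move the copies of $\Z$ into $F$, and replace each $D_\infty$ by two factors of order two. The hypotheses persist, and Lemma \ref{lem-law} applies. So the factors are recognizable, and $E(c)$ is uniformly definable from $c$ for peripheral $c\neq1$.

Let $\fp,\fp'$ be families of nontrivial peripheral tuples with the same type. Conjugate each tuple into a factor. The type records which tuples lie in the same factor, so the two families induce the same partition of the indices. Consider one class. Its tuples lie in $A_i$ for $\fp$ and in $A_{i'}$ for $\fp'$.

Nontrivial tuples of a factor which are conjugate in $\G$ are conjugate in that factor. Relativizing formulas to $E(c)$ therefore shows that the two subfamilies have the same type, computed in $A_i$ and in $A_{i'}$ respectively. In particular $A_i\equiv A_{i'}$, so $A_i\cong A_{i'}$. By conjugacy homogeneity, some isomorphism $A_i\to A_{i'}$ sends one subfamily to the other.

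The partial injection $i\mapsto i'$ extends to a permutation of the factors which respects isomorphism types. So these isomorphisms extend to an automorphism of $\G$ sending $\fp$ to $\fp'$. We conclude by Theorem \ref{thm2}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor1}.}
In a prime group the orbit of each tuple is definable, so such a group is conjugacy homogeneous. For an abelian group, conjugacy homogeneity is the same as homogeneity. The latter is well known for a finitely generated abelian group $A$, and we recall a proof.

If $\bar a,\bar b$ have the same type, there are endomorphisms $f,g$ of $A$ with $f(\bar a)=\bar b$ and $g(\bar b)=\bar a$. The elements having a nonzero multiple in $\langle\bar a\rangle$ form a direct summand $A_{\bar a}$, and $A_{\bar b}$ is defined likewise. Only finitely many endomorphisms of $A_{\bar a}$ fix $\bar a$, and similarly for $\bar b$. So for some $m\geq1$ the maps $(gf)^m$ and $(fg)^m$ are idempotent on $A_{\bar a}$ and $A_{\bar b}$ respectively. Then $f$ is an isomorphism between their images, which are direct summands of $A$ containing $\bar a$ and $\bar b$. Their complements are isomorphic by the structure theorem, so this isomorphism extends to $A$.

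Elementarily equivalent prime groups are isomorphic, and so are elementarily equivalent finitely generated abelian groups. A finitely generated group elementarily equivalent to $D_\infty$ has a subgroup of index two elementarily equivalent to $\Z$, outside which all elements are involutions. So it is $D_\infty$. Thus Theorem \ref{thm3} applies. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor2}.}
Let $A=\langle\bar t\mid R\rangle$ be a finite presentation, and take $A$ as the only factor. By property FA, every solution of $R(\bar y)=1$ in $\G$ is peripheral. So the formulas $\exists\bar y\,(R(\bar y)=1\wedge x=w(\bar y))$ show that $A$ is recognizable.

Let $\fp=(\bar w_l(\bar t))_l$ and let $\fp'$ have the same type. Then $\fp'=(\bar w_l(\bar t'))_l$ for some solution $\bar t'$ of $R$ at which the finitely many words given by strong co-hopficity do not vanish. After a conjugation, $\bar t'$ lies in $A$. So $\bar t\mapsto\bar t'$ is an automorphism of $A$, and it extends to $\G$. We conclude by Theorem \ref{thm2}.

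For $n\geq3$, the group $\mathrm{SL}_n(\Z)$ is finitely presented and has property (T), hence FA. It is strongly co-hopfian as a consequence of superrigidity; see the introduction of \cite{AP}. \qed

\section{Remarks}\label{sec-rem}

$(1)$ Theorem \ref{thm1} can fail for infinite $P$, even when $G$ is nilpotent of class two. Let $M$ be free abelian on $d,e,c_1,c_2,\dots$ and let $V$ be free abelian on $z_1,z_2,\dots$. Form $G=M\rtimes V$, where $d^{z_n}=de$, $c_n^{z_n}=c_ne$, and $z_n$ fixes the other basis elements. In $G*\langle x\rangle$ put
$$P=\{c_1^x,c_2^x,\dots\},\qquad a=d^x,\qquad b=(de)^x.$$
The automorphism which fixes $G$ and sends $x$ to $z_nx$ maps $a$ to $b$ and fixes all of $P$ except $c_n^x$. Hence $tp(a|G\cup P)=tp(b|G\cup P)$. However, if $\sigma$ fixes $G\cup P$, then $\sigma(x)x^{-1}$ centralizes every $c_n$. It therefore lies in $M$, and $\sigma(a)=a$.

$(2)$ The $\exists\forall$-types of Theorem \ref{thm1} cannot be replaced by existential types, already for $G=1$, by \cite{KN}.

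$(3)$ Our results concern free products only. They do not recover the results of \cite{DBP} on one-ended hyperbolic groups, nor those of \cite{And,AP} on splittings over nontrivial finite groups.

\begin{thebibliography}{DBP19}

\bibitem[And18]{And} S.~Andr\'e. Virtually free groups are almost homogeneous. arXiv:1810.11200.

\bibitem[AP25]{AP} S.~Andr\'e and G.~Paolini. Homogeneity in Coxeter groups and split crystallographic groups. arXiv:2504.18354.

\bibitem[Bes88]{Bes} M.~Bestvina. Degenerations of the hyperbolic space. \emph{Duke Math. J.} 56 (1988).

\bibitem[Cul81]{Cul} M.~Culler. Using surfaces to solve equations in free groups. \emph{Topology} 20 (1981).

\bibitem[DBP19]{DBP} A.~Dente-Byron and C.~Perin. Homogeneity of torsion-free hyperbolic groups. arXiv:1907.03264.

\bibitem[Gui08]{Gui} V.~Guirardel. Actions of finitely generated groups on $\mathbb R$-trees. \emph{Ann. Inst. Fourier} 58 (2008).

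\bibitem[GL11]{GL11} V.~Guirardel and G.~Levitt. Trees of cylinders and canonical splittings. \emph{Geom. Topol.} 15 (2011).

\bibitem[GL17]{GL17} V.~Guirardel and G.~Levitt. \emph{JSJ decompositions of groups}. Ast\'erisque 395 (2017).

\bibitem[GLS20]{GLS} V.~Guirardel, G.~Levitt and R.~Sklinos. Towers and the first-order theory of hyperbolic groups. arXiv:2007.14148.

\bibitem[JS10]{JS} E.~Jaligot and Z.~Sela. Makanin--Razborov diagrams over free products. \emph{Illinois J. Math.} 54 (2010).

\bibitem[KN20]{KN} O.~Kharlampovich and C.~Natoli. Non-$\forall$-homogeneity in free groups. arXiv:2001.09904.

\bibitem[KV12]{KV} O.~Kharlampovich and A.~Vdovina. Linear estimates for solutions of quadratic equations in free groups. \emph{Internat. J. Algebra Comput.} 22 (2012).

\bibitem[LPS13]{LPS} L.~Louder, C.~Perin and R.~Sklinos. Hyperbolic towers and independent generic sets in the theory of free groups. \emph{Notre Dame J. Form. Log.} 54 (2013).

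\bibitem[Nie03]{Nie} A.~Nies. Aspects of free groups. \emph{J. Algebra} 263 (2003).

\bibitem[OS06]{OS} F.~Oger and G.~Sabbagh. Quasi-finitely axiomatizable nilpotent groups. \emph{J. Group Theory} 9 (2006).

\bibitem[OH11]{OH} A.~Ould Houcine. Homogeneity and prime models in torsion-free hyperbolic groups. \emph{Confluentes Math.} 3 (2011); arXiv:1004.4698.

\bibitem[Pau88]{Pau} F.~Paulin. Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels. \emph{Invent. Math.} 94 (1988).

\bibitem[Per11]{Per} C.~Perin. Elementary embeddings in torsion-free hyperbolic groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011).

\bibitem[PS12]{PS} C.~Perin and R.~Sklinos. Homogeneity in the free group. \emph{Duke Math. J.} 161 (2012).

\bibitem[Sel10]{Sel} Z.~Sela. Diophantine geometry over groups X: the elementary theory of free products of groups. arXiv:1012.0044.

\bibitem[Ser80]{Ser} J.-P.~Serre. \emph{Trees}. Springer, 1980.

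\end{thebibliography}
\end{document}
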